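\documentclass[a4paper,10pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Ratio limits for lattice polymer networks]{Ratio limits for lattice polymer networks with prescribed branch lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self--avoiding embeddings of a finite graph in $\Z^d$ are studied when the length of every branch is prescribed. It is shown that the number of uniform lattice animals of any fixed homeomorphism type obeys a ratio limit theorem, with a polynomial rate, in every dimension $d\geq2$. This confirms a prediction of Madras and Peters. More generally, it is shown that adding two steps to one macroscopic branch multiplies the number of embeddings by $\mu^2+o(1)$, where $\mu$ is the connective constant. For $d\geq3$ this holds whenever an embedding exists. In the plane it holds when every branch is much longer than the square root of the total length, and this order cannot be lowered.
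\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Stars, combs, rings and more elaborate branched polymers can be synthesised with both their architecture and the lengths of their branches under control. On a lattice, such a molecule is modelled by self--avoiding walks which are joined at their ends and otherwise avoid one another. When all $f$ branches have the same length $m$, the number of conformations is expected to behave like $\mu^{fm}$ times a power of $m$ which depends on the architecture (cf., e.g., Duplantier \cite{dup}). Estimates of this precision are not available in low dimensions. A more accessible consequence of the prediction is that ratios of successive counts converge, so that the free energy of a small addition of monomers is well defined.

For a single walk this goes back to Kesten \cite{kesten}, who proved that the number $c_m$ of $m$--step self--avoiding walks satisfies $c_{m+2}/c_m\to\mu^2$. His argument rests on a pattern theorem, and on the exchange of two local patterns whose lengths differ by two. Madras \cite{madras} extended the method to lattice trees and lattice animals. In this work we study the following objects.

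\begin{definition}\label{def:net}
Let $H$ be a finite connected multigraph, in which loops are allowed, with edges $1,\dots,f$, where $f\geq1$. For a vector $n=(n_1,\dots,n_f)$ of positive integers, let $H_n$ be obtained by replacing edge $j$ by a path of $n_j$ edges, called \emph{branch} $j$. If $H_n$ is a simple graph, an \emph{embedding with lengths $n$} is an injective map from its vertices to $\Z^d$ which sends adjacent vertices to nearest neighbours. The set of these embeddings, taken up to translation, is denoted by $\Omega(n)$, and $N(n)=|\Omega(n)|$. If $H_n$ is not simple, we put $N(n)=0$.
\end{definition}

The image of an embedding with $n_1=\dots=n_f$ is called a \emph{uniform animal} of type $H$. Soteros \cite{soteros} showed that uniform animals of a fixed type on the square and cubic lattices have growth constant $\mu$. When only the total size is fixed, the growth constant and a pattern theorem in three dimensions are due to Soteros, Sumners and Whittington \cite{ssw}. Madras and Peters \cite{mp} have recently extended these results to every dimension and added a ratio limit theorem. In \cite[Section~1.1]{mp} they express the belief that a ratio limit also holds for uniform animals, and leave this unproved.

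Section~\ref{sect:existing} collects the facts about single walks which we need, and determines which parities of the branch lengths can occur. The main results appear in Section~\ref{sect:ratio}. There we prove the ratio limit theorem for uniform animals, and show that it is a special case of a theorem in which one branch is lengthened at a time. Section~\ref{sect:bounds} gives the lower bounds on $N(n)$ on which these results depend. The proofs are gathered in Section~\ref{sect:proofs}.

Our analysis differs from that of \cite{kesten,madras,mp} in that we do not compare ratios along a sequence of sizes. Instead, we exchange many patterns at once, and so estimate the ratio at a vector $n$ in terms of $N(n)$ alone. This is what allows the branch lengths to be chosen freely.

Throughout, lengths are changed in steps of two. If $H$ is not bipartite, then uniform animals exist only for even $m$, and so every pair of successive counts is covered. If $H$ is bipartite, we do not compare odd with even $m$. When $H$ is a single edge, such a comparison is the problem of whether $c_{m+1}/c_m$ converges, which is open for $2\leq d\leq4$ and is not solved here.

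\section{Preliminaries}\label{sect:prelim}

Let $d\geq2$, and let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$. We identify a walk with the word formed by its steps. A walk $P$ \emph{occurs} in a walk $\gamma$ if it is a block of consecutive steps of $\gamma$. Each edge of $H$ is given an orientation, so that each branch of an embedding is such a word. Since $H$ is connected, these $f$ words determine the embedding up to translation.

A self--avoiding walk $(\gamma_0,\dots,\gamma_k)$ is a \emph{bridge} in the coordinate direction $e$ if
\[
\gamma_0\cdot e<\gamma_i\cdot e\leq\gamma_k\cdot e,\quad 1\leq i\leq k.
\]
Its \emph{height} is $(\gamma_k-\gamma_0)\cdot e$. A concatenation of bridges in the same direction is again a bridge. We write $b_k$ for the number of $k$--step bridges from the origin in a given direction, and $\mu=\lim_{m\to\infty}c_m^{1/m}$ for the connective constant.

For a vector of lengths $n$ we put
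\[
|n|=\sum_{j=1}^f n_j,\qquad \ell(n)=\min_{1\leq j\leq f}n_j,
\]
and $\one_j$ denotes the $j$th unit vector of $\Z^f$. We call $n$ \emph{admissible} if $N(n')>0$ for some $n'$ which is congruent to $n$ modulo $2$ in every coordinate. The letters $a,c,C,K$ denote positive constants which depend only on $H$ and $d$. The values of $c$, $C$ and $K$ may change between appearances.

\section{Discussion of Existing Results on Self--Avoiding Walks}\label{sect:existing}

As a standing hypothesis we suppose that $H$ can be drawn in the lattice:
\begin{equation}\label{S0}\tag{$\text{S}_0$}
N(n)>0\quad\text{for at least one } n.
\end{equation}
Two classical results are used. The first is due to Hammersley and Welsh \cite{hw}; see also \cite[Section~3.1]{ms}.

\begin{theorem}\label{thm:hw}
For all $m\geq1$ we have $c_m\leq\mu^me^{C\sqrt m}$ and $b_m\geq\mu^me^{-C\sqrt m}$.
\end{theorem}

The second is Kesten's pattern theorem \cite{kesten}, \cite[Theorem~7.2.3]{ms}, which we state only for patterns that are bridges.

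\begin{theorem}\label{thm:pattern}
Let $P$ be a bridge with at least one step. There are positive constants $a_P$, $c_P$, $C_P$ such that, for every $m$, the number of $m$--step self--avoiding walks in which $P$ occurs at most $a_Pm$ times is at most $C_P\mu^me^{-c_Pm}$.
\end{theorem}

A branch of an embedding is a self--avoiding walk once its last step is removed. Therefore Theorem~\ref{thm:hw} gives
\begin{equation}\label{eq:upper}
N(n)\leq\prod_{j=1}^f2d\,c_{n_j-1}\leq\mu^{|n|}e^{C\sqrt{|n|}}\quad\text{for all } n.
\end{equation}
Since $\Z^d$ is bipartite, every cycle of an embedding has even length. Our first result shows that there is no other obstruction of parity. A related question, for the total size, is answered in \cite{mp}.

\begin{proposition}\label{prop:parity}
Let \eqref{S0} hold. Then the following are equivalent:
\begin{itemize}
\item[(a)] $n$ is admissible;
\item[(b)] the sum of the $n_j$ over the edges of any cycle of $H$ is even.
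\end{itemize}
\end{proposition}

\section{Ratio Limits for Networks}\label{sect:ratio}

\subsection{A criterion at a single vector of lengths}
When $N(n)>0$, we measure the amount by which $N(n)$ falls short of $\mu^{|n|}$ by
\begin{equation}\label{eq:Delta}
\Delta(n)=\max\bigl\{\sqrt{|n|},\ |n|\log\mu-\log N(n)\bigr\}.
\end{equation}
The next result says that the ratio limit holds for any branch which is long compared with $\Delta(n)$.

\begin{theorem}\label{thm:crit}
There are constants $K$ and $C$ such that, if $N(n)>0$ and $n_j\geq K\Delta(n)$, then
\[
\left|\frac{N(n+2\one_j)}{N(n)}-\mu^2\right|\leq C\sqrt{\frac{\Delta(n)}{n_j}}.
\]
\end{theorem}

\subsection{Uniform animals}
Suppose that $H$ has no vertex of degree two, as is usual for a homeomorphism type. Let $A_H(m)$ be the number of subgraphs of $\Z^d$, up to translation, which are isomorphic to $H_{(m,\dots,m)}$.

\begin{theorem}\label{thm:uniform}
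Let $d\geq2$, let \eqref{S0} hold, and suppose that $H$ has no vertex of degree two. For all large $m$, we have $A_H(m)>0$ if and only if $m$ is even or $H$ is bipartite. Moreover, as $m\to\infty$ through these values,
\[
\frac{A_H(m+2)}{A_H(m)}=\mu^{2f}\bigl(1+O(m^{-1/8})\bigr).
\]
\end{theorem}

\subsection{Connections of Theorem~\ref{thm:uniform} with earlier work}
The growth constant of \cite{soteros} identifies the only possible limit in Theorem~\ref{thm:uniform}, but does not imply that the ratios converge. Indeed, a family of lattice animals with growth constant $\mu$ whose ratios do not converge is exhibited in \cite{mp}.

The ratio limit theorems of \cite{madras,mp} require a family of clusters which is closed under the exchange of one pattern. Uniform animals are not such a family, as an exchange alters the length of a single branch. Nor does the theorem of \cite{mp} for a fixed total size apply, since it concerns the sum of $N(n)$ over all $n$ with a given value of $|n|$, rather than an individual term.

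Several ingredients of our proof come from earlier work. The pair of patterns which differ by a hairpin is Kesten's. The device of sealing off the two vacant sites, so that no other strand can occupy them, is used for endless walks in \cite{mp}. Simultaneous resampling of many patterns plays a central part in Duminil-Copin, Glazman, Hammond and Manolescu \cite{dghm}. The confinement of long walks by concatenating short bridges follows Hammersley and Whittington \cite{hwh}. We do not claim that the exponent $1/8$ is optimal, and for a single walk Kesten \cite{kesten} obtains $1/3$.

\subsection{Networks with unequal branches}
Define
\begin{equation}\label{eq:psi}
\psi(n)=|n|^{3/4}+\frac{|n|^{3/2}}{\ell(n)}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $d\geq2$. There are constants $K$ and $C$ such that, if $n$ is admissible, $\ell(n)\geq K\sqrt{|n|}$ and $n_j\geq K\psi(n)$, then $N(n)>0$ and
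\[
\left|\frac{N(n+2\one_j)}{N(n)}-\mu^2\right|\leq C\sqrt{\frac{\psi(n)}{n_j}}.
\]
\end{theorem}

Thus the ratio tends to $\mu^2$ for every branch if $\ell(n)/|n|^{3/4}\to\infty$. For a branch which carries a positive proportion of the total length, it is enough that $\ell(n)/\sqrt{|n|}\to\infty$. In three or more dimensions the latter condition can be removed.

\begin{theorem}\label{thm:three}
Let $d\geq3$ and $\delta>0$. Then
\[
\frac{N(n+2\one_j)}{N(n)}\to\mu^2\quad\text{as } |n|\to\infty,
\]
uniformly over all $n$ and $j$ for which $N(n)>0$ and $n_j\geq\delta|n|$.
\end{theorem}

In the plane a short cycle can imprison a long branch. The following example shows that the order $\sqrt{|n|}$ in Theorem~\ref{thm:general} cannot be lowered.

\begin{example}\label{ex:cube}
Let $d=2$, and let $H$ be the graph of the cube, with vertex set $\{0,1\}^3$. It is planar with all degrees equal to three, so \eqref{S0} holds. Give the edges $\{000,100\}$ and $\{011,111\}$ an even length $M$, and give the other ten edges an even length $m$. This vector $n$ is admissible.

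Consider the hexagon $010,011,001,101,111,110$. The ends of the chord $\{011,111\}$ alternate on it with the ends of the path $010,000,001$. In any embedding, therefore, the two long branches lie on opposite sides of the hexagon. The image of the hexagon has $6m$ steps, and so encloses at most $9m^2$ sites. Hence $N(n)=0$ when $M=9m^2+2$, although $\ell(n)=m$ is then of order $\sqrt{|n|}$.
\end{example}

\section{Bounds on the Number of Embeddings}\label{sect:bounds}

In view of Theorem~\ref{thm:crit}, the other results of Section~\ref{sect:ratio} reduce to lower bounds on $N(n)$. The first of these is quantitative and holds in every dimension.

\begin{theorem}\label{thm:lower}
Let $d\geq2$. There are constants $K$ and $C$ such that every admissible $n$ with $\ell(n)\geq K\sqrt{|n|}$ satisfies
\[
N(n)\geq\mu^{|n|}e^{-C\psi(n)}.
\]
\end{theorem}

The second shows that, for $d\geq3$, a network which exists at all has the full exponential growth rate.

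\begin{theorem}\label{thm:lower3}
Let $d\geq3$. Then $|n|^{-1}\log N(n)\to\log\mu$ as $|n|\to\infty$, uniformly over all $n$ with $N(n)>0$.
\end{theorem}

\section{Proofs}\label{sect:proofs}

By the \emph{dilation} of an embedding by a positive integer $L$, we mean the embedding obtained by multiplying all positions by $L$ and replacing each step by $L$ equal steps. Every site of a dilated embedding has at most one coordinate outside $L\Z$.

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
We have already seen that (a) implies (b). If (b) holds, there is a set $S$ of vertices of $H$ such that $n_j$ is odd exactly when edge $j$ has one end in $S$ and the other outside $S$.

Dilate any embedding by $4$, so that all lengths are even. For each vertex of $S$, situated at $x$ say, move the vertex to $x+e_1$ and alter the branch ends there as follows. An end leaving in direction $e_1$ loses its first step. An end leaving in direction $-e_1$ gains the step from $x+e_1$ to $x$. For an end leaving in direction $e=\pm e_i$ with $i\geq2$, the first step is replaced by the path $x+e_1$, $x+e_1+e$, $x+e$.

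The sites $x+e_1+e$ have two coordinates outside $4\Z$, and so were vacant. The site $x+e_1$ was vacant unless the first case arose. The alterations at different vertices involve disjoint sets of sites. We therefore have an embedding, and each altered end has changed length by one. Its lengths are congruent to $n$ modulo $2$.
\end{proof}

\subsection{Ratios}
We begin by constructing the two patterns. Write $\mathsf E,\mathsf W,\mathsf N,\mathsf S$ for the steps $e_1,-e_1,e_2,-e_2$, and let
\[
P_2=\mathsf E^4\,\mathsf N\,\mathsf W^4\,\mathsf N^3\,\mathsf E\,\mathsf S^2\,\mathsf E\,\mathsf N^2\,\mathsf E\,\mathsf S^2\,\mathsf E\,\mathsf N^2.
\]
This walk visits each site of $\{0,\dots,4\}^2$ once, and runs from $(0,0)$ to $(4,4)$. It contains the hairpin $(1,3),(1,2),(2,2),(2,3)$. With $\bar P_i$ denoting $P_i$ traversed backwards, define
\[
P_{i+1}=P_i\,e_{i+1}\,\bar P_i\,e_{i+1}\,P_i\,e_{i+1}\,\bar P_i\,e_{i+1}\,P_i,\quad 2\leq i<d.
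\]
Then $P_d$ visits each site of $\{0,\dots,4\}^d$ once, and runs from the origin to the opposite corner. In the plane $x_3=\dots=x_d=2$ it is a copy of $P_2$.

Let $V=\mathsf E^5P_d$. Let $U$ be obtained from $V$ by replacing the three steps of the hairpin in this plane by the single step $\mathsf E$. Both $U$ and $V$ are bridges in direction $e_1$. The walk $U$ is two steps shorter than $V$, and leaves two adjacent interior sites of the cube vacant.

For an embedding $\omega$ and a fixed branch $j$, let $u(\omega)$ and $v(\omega)$ be the numbers of occurrences of $U$ and $V$ in that branch.

\begin{lemma}\label{lm:switch}
Replacing an occurrence of $U$ in branch $j$ by $V$, or an occurrence of $V$ by $U$, yields an embedding. No other occurrence of $U$ or $V$ is created or destroyed.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:switch}]
Consider an occurrence of $U$, and let $x$ and $y$ be the two sites of its cube which it omits. Every neighbour of $x$ or $y$, other than $x$ and $y$ themselves, is an interior vertex of this occurrence. Such a vertex has degree two in the network, and both of its edges belong to the occurrence. The network is connected, so it contains neither $x$ nor $y$. Hence $U$ may be replaced by $V$. The reverse replacement is clearly permitted.

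Each of the words $U$ and $V$ starts with exactly nine letters $\mathsf E$, has no other run of more than four letters $\mathsf E$, and ends with $\mathsf N$. Neither word is a prefix of the other. It follows that, in any word, two distinct occurrences of these patterns have no step in common. Applying this before and after the replacement gives the second assertion.
\end{proof}

\begin{lemma}\label{lm:count}
For $i\geq1$ we have
\begin{equation}\label{eq:up}
\sum_{\omega\in\Omega(n)}\binom{u(\omega)}{i}\binom{v(\omega)+i}{i}^{-1}
=\bigl|\{\omega'\in\Omega(n+2i\one_j):v(\omega')\geq i\}\bigr|,
\end{equation}
and, if $2i<n_j$,
\begin{equation}\label{eq:down}
\sum_{\omega\in\Omega(n)}\binom{v(\omega)}{i}\binom{u(\omega)+i}{i}^{-1}\leq N(n-2i\one_j).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
By Lemma~\ref{lm:switch}, the members $\omega$ of $\Omega(n)$ with $i$ marked occurrences of $U$ are in bijection with the members $\omega'$ of $\Omega(n+2i\one_j)$ with $i$ marked occurrences of $V$. Under this bijection $v(\omega')=v(\omega)+i$. Giving each marked object the weight $\binom{v(\omega')}{i}^{-1}$ and summing yields \eqref{eq:up}. Interchanging the two patterns yields \eqref{eq:down}.
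\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write $s=|n|$, $m=n_j$ and $\Delta=\Delta(n)$, and let $\PP$ be the uniform measure on $\Omega(n)$. By \eqref{eq:Delta},
\begin{equation}\label{eq:Nlow}
N(n)\geq\mu^se^{-\Delta},\qquad \Delta\geq\sqrt s.
\end{equation}
Apply Theorem~\ref{thm:pattern}, with $P=U$ and with $P=V$, to the first $m-1$ steps of branch $j$, and bound the other branches as in \eqref{eq:upper}. This gives an $a\in(0,1)$, independent of $n$, such that
\begin{equation}\label{eq:few}
\bigl|\{\omega\in\Omega(n):\min(u,v)<am\}\bigr|\leq\mu^se^{C\sqrt s-cm}.
\end{equation}
If $K$ is large, \eqref{eq:Nlow} and \eqref{eq:few} imply that $\PP[\min(u,v)<am]\leq e^{-\Delta}$.

Next we show that $u/v$ is close to $\mu^2$. Let $K_1$ be a large constant, take $K\geq K_1^2$, and put
\[
\epsilon=K_1\sqrt{\Delta/m}\leq1,\qquad i=\lceil a\epsilon m/16\rceil.
\]
For large $K_1$ we have $a\epsilon m\geq16$, and so $i\leq a\epsilon m/8$. Let $E_+$ be the event that $\min(u,v)\geq am$ and $u/v\geq\mu^2e^{\epsilon}$. On $E_+$,
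\[
\binom ui\binom{v+i}{i}^{-1}\geq\left(\frac{u-i}{v+i}\right)^i
\geq\left(\frac uv\cdot\frac{1-\epsilon/8}{1+\epsilon/8}\right)^i\geq\mu^{2i}e^{i\epsilon/2}.
\]
Inserting this into \eqref{eq:up}, and using \eqref{eq:upper} together with $i\leq s$, we obtain
\[
|E_+|\,\mu^{2i}e^{i\epsilon/2}\leq N(n+2i\one_j)\leq\mu^{s+2i}e^{C\sqrt s}.
\]
Hence, by \eqref{eq:Nlow},
\[
\PP[E_+]\leq\exp\bigl(\Delta+C\sqrt s-a\epsilon^2m/32\bigr)\leq e^{-\Delta},
\]
provided that $K_1$ is large.

Similarly, let $E_-$ be the event that $\min(u,v)\geq am$ and $v/u\geq\mu^{-2}e^{\epsilon}$. Since $2i<m$, we may use \eqref{eq:down} to get
\[
|E_-|\,\mu^{-2i}e^{i\epsilon/2}\leq\mu^{s-2i}e^{C\sqrt s},
\]
so that $\PP[E_-]\leq e^{-\Delta}$ as well.

Outside an event of probability at most $3e^{-\Delta}$, we therefore have $v\geq am$ and $|\log(u/v)-\log\mu^2|\leq\epsilon$. As $1/m\leq\epsilon$, this gives $u/(v+1)=\mu^2+O(\epsilon)$. On the exceptional event we use $u/(v+1)\leq s$, and note that $se^{-\Delta}\leq se^{-\sqrt s}\leq C/s\leq C\epsilon$. Consequently
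\[
\EE\left[\frac{u}{v+1}\right]=\mu^2+O(\epsilon).
\]
Finally, \eqref{eq:up} with $i=1$ reads
\[
\frac{N(n+2\one_j)}{N(n)}=\EE\left[\frac{u}{v+1}\right]
+\frac{|\{\omega'\in\Omega(n+2\one_j):v(\omega')=0\}|}{N(n)}.
\]
Applying \eqref{eq:few} at $n+2\one_j$, we see that the last term is at most $Ce^{\Delta+C\sqrt s-cm}$. For large $K$ this is at most $Ce^{-\Delta}\leq C\epsilon$, as required.
\end{proof}

The remaining ratio limits follow from Theorems~\ref{thm:lower} and~\ref{thm:lower3}, whose proofs do not depend on this subsection.

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:three}]
Under the hypotheses of Theorem~\ref{thm:general}, Theorem~\ref{thm:lower} gives $N(n)>0$ and $\Delta(n)\leq C\psi(n)$. Under those of Theorem~\ref{thm:three}, Theorem~\ref{thm:lower3} gives $\Delta(n)/n_j\to0$ uniformly. In both cases the result follows from Theorem~\ref{thm:crit}.
\end{proof}

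\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Proposition~\ref{prop:parity}, the vector $(m,\dots,m)$ is admissible exactly when $m$ is even or $H$ is bipartite. The first assertion now follows from Theorem~\ref{thm:lower}.

Pass from $(m,\dots,m)$ to $(m+2,\dots,m+2)$ by lengthening one branch at a time. Every intermediate vector $n$ is admissible and has $\psi(n)\leq Cm^{3/4}$. By Theorem~\ref{thm:general}, each of the $f$ ratios equals $\mu^2+O(m^{-1/8})$.

It remains to pass from embeddings to subgraphs. For $m\geq3$, the number of embeddings with a given image is the number of automorphisms of $H_{(m,\dots,m)}$. Since $H$ has no vertex of degree two, an automorphism maps branches to branches, and so this number does not depend on $m$. No non--zero translation preserves a finite subgraph. Hence $N(m,\dots,m)$ is a constant multiple of $A_H(m)$.
\end{proof}

\subsection{Bounds}
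Both lower bounds are obtained by attaching long detours to a fixed embedding. The detours are assembled from the following blocks.

\begin{lemma}\label{lm:block}
For each $k\geq1$ and each coordinate direction $e$, there is a family of at least $\mu^{2k}e^{-C\sqrt k}$ bridges of $2k$ steps in direction $e$ with the following properties. They all end at the same point of the axis through the origin in direction $e$, and they stay within $\ell^\infty$--distance $k$ of that axis.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:block}]
At least $b_k/(2k+1)^d$ of the $k$--step bridges share an endpoint. Take two of these, negate all coordinates of the second other than the $e$ coordinate, and concatenate them. The result ends on the axis, and each of its sites is within $k$ steps of one of its ends. Theorem~\ref{thm:hw} gives the stated number.
\end{proof}

We call these bridges \emph{$k$--blocks}. Suppose that a branch contains a straight segment, and that $e$ is a coordinate direction perpendicular to it, which we think of as pointing upwards. Choose two sites of the segment at distance $2k+1$, and erect on each a column of $r\geq0$ concatenated $k$--blocks. Replace the part of the segment between the two sites by the walk which climbs the first column, takes one more step upwards, takes $2k+1$ steps parallel to the segment, takes one step downwards, and descends the second column.

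We call this a \emph{finger of order $r$}. It is self--avoiding and adds $4kr+2$ steps to the branch. Its new sites lie at heights from $1$ to $2kr+1$, above a stretch of $4k+2$ sites of the segment, and within distance $k$ in the remaining directions. Different choices of its $2r$ blocks give different walks.

A \emph{hairpin of height $h$} replaces one step of the segment by $h$ steps upwards, one step across and $h$ steps downwards. It adds $2h$ steps. Any positive even number of steps can be added by one finger and one hairpin of height less than $2k$, where height zero is allowed.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are finitely many parity classes, so we may fix an embedding whose lengths $n^0$ are congruent to $n$ modulo $2$. Write $s=|n|$ and $\ell=\ell(n)$. For a small constant $\theta>0$, put
\[
k=\bigl\lfloor\min\{\sqrt s,\ \theta\ell^2/s\}\bigr\rfloor,
\]
and let $L$ be the least odd integer with $L\geq200\sqrt{ks}$. Taking $K=\theta^{-1/2}$ ensures that $k\geq1$. We have $200k\leq L\leq203\sqrt\theta\,\ell$, and we choose $\theta$ so that $Ln_j^0\leq\ell$ for all $j$.

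Dilate the fixed embedding by $L$. Because $L$ is odd, the numbers $m_j=n_j-Ln_j^0$ are even and non--negative. It remains to add $m_j$ steps to branch $j$.

The dilated branch $j$ contains a segment from a point $p\in L\Z^d$ to $p+Le'$, where $e'$ is a coordinate direction. Choose a coordinate direction $e$ perpendicular to $e'$, and let
\[
R_j=\bigl\{p+te'+he+w:\ L/3\leq t\leq2L/3,\ 1\leq h\leq L/4,\ w\perp e,e',\ \|w\|_\infty\leq L/4\bigr\}.
\]
Each site of $R_j$ has at least two coordinates outside $L\Z$, so $R_j$ does not meet the dilated embedding. Moreover, exactly one coordinate of such a site is at distance greater than $L/4$ from $L\Z$, and rounding the other coordinates to $L\Z$ identifies the segment. Hence $R_1,\dots,R_f$ are disjoint.

Let $r_0=\lfloor L/(10k)\rfloor$. Since $L\geq200k$, the middle third of the segment contains at least $L/(30k)+2$ disjoint stretches of $4k+2$ sites. Above each stretch, $R_j$ has room for a finger of order at most $r_0$, or for a hairpin of height at most $2k$. A finger of order $r_0$ adds at least $L/3$ steps, and
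\[
\frac{L}{30k}\cdot\frac L3>s\geq m_j.
\]
We can therefore add exactly $m_j$ steps by using fingers of order $r_0$, at most one finger of smaller order, and at most one hairpin.

Fix such an arrangement, and let $q_j$ be the number of blocks which it uses. There are at most $L$ fingers, so $m_j-CL\leq2kq_j\leq m_j$. All the blocks may be chosen independently. By Lemma~\ref{lm:block},
\[
\log N(n)\geq\sum_{j=1}^fq_j\bigl(2k\log\mu-C\sqrt k\bigr)\geq s\log\mu-C\Bigl(L+\frac{s}{\sqrt k}\Bigr).
\]
Finally, $L\leq203s^{3/4}$ and $s/\sqrt k\leq C(s^{3/4}+s^{3/2}/\ell)$, which proves the theorem.
\end{proof}

Dilation is not available when some branches must stay short. For $d\geq3$ we rearrange the long branches instead. An \emph{exit} of a lattice box is a site which lies outside the box and is adjacent to it. We call the direction $e_d$ vertical.

\begin{lemma}\label{lm:route}
Let $d\geq3$ and $k\geq1$. Suppose that we are given finitely many boxes, a set of exits for each box, and a pairing of all these exits. Then the boxes can be translated, by vectors with even coordinate sum, so that they are disjoint and the following holds. The paired exits are joined by disjoint self--avoiding walks which avoid the boxes. Each walk contains a segment of $10k$ steps in direction $e_1$. The sites which lie strictly higher than this segment, within horizontal $\ell^\infty$--distance $20k$ of its first point, meet no box and no walk. These regions are disjoint for different walks.
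\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:route}]
First we extend the exits of one box to disjoint paths which eventually run vertically upwards. Let $h$ be the difference in height between the top and bottom of the box.
\begin{itemize}
\item From an exit above the top face, go straight up.
\item From an exit beside the box which is $p$ levels below the top, take $p$ further steps outwards and then go up.
\item From an exit below the bottom face whose first coordinate is $p$ less than the largest first coordinate of the box, take $p$ further steps down. Then move in direction $e_1$ to distance $h+p+2$ beyond the box, and go up.
\end{itemize}
Two paths which start at the same face either lie in different parallel planes or are nested. Paths which start at different faces lie in disjoint regions. Translating the boxes far apart horizontally, we obtain disjoint paths which, above some level, are vertical rays over distinct points of $\Z^{d-1}$.

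Next we separate the rays. Take them in non--increasing order of their first coordinates. At successive levels, move each in direction $e_1$ to a new position and then continue upwards. Choose the new first coordinates to exceed all the old ones, and to decrease by $100k$ from each ray to the next. A ray which is being moved meets no other: those already moved lie beyond its destination, and the rest lie behind it or on different lines.

Finally, surround each ray by a vertical tube of $\ell^\infty$--radius $20k$. These tubes are disjoint and well separated. For each pair, choose a level of its own above all the previous moves. At that level, join the two rays by a horizontal self--avoiding walk which begins with $10k$ steps in direction $e_1$ and avoids the tubes of all other rays. This is possible because $d-1\geq2$, so the complement in $\Z^{d-1}$ of finitely many well separated boxes is connected. Delete the two rays above that level. The part of the first tube above the joining walk is then the required region.
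\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower3}]
By \eqref{eq:upper}, it is enough to show that every sequence of vectors $n$ with $N(n)>0$ and $|n|\to\infty$ has a subsequence along which
\[
\liminf|n|^{-1}\log N(n)\geq\log\mu.
\]
Pass to a subsequence on which each $n_j$ is either constant, or has constant parity and tends to infinity. Call branch $j$ \emph{short} or \emph{long} accordingly. The vertices of $H$ and the short branches form connected clusters, some of which may be single vertices. In any embedding, each cluster is contained in a box whose volume is at most some constant $D$.

Fix an embedding from the subsequence in which every long branch has more than $2D+2$ steps. Treat each cluster separately. Retain the cluster, and follow each incident end of a long branch until it first leaves the box of that cluster. These end pieces have at most $D$ steps each. Those attached to one cluster are therefore disjoint, except at vertices of $H$, and they finish at distinct exits. Pair the two exits which belong to the same long branch.

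Now fix $k\geq1$ and apply Lemma~\ref{lm:route}. We obtain an embedding, with lengths $n^k$ say, whose short branches are unchanged. The translations preserve the bipartition of $\Z^d$, so each long branch has kept its parity.

Far along the subsequence, $n_j-n_j^k$ is a positive even number for every long branch $j$. Add this number of steps by one vertical finger and one hairpin, placed on the segment provided by Lemma~\ref{lm:route}. They fit in the region above that segment, whatever the order of the finger. All but at most $|n^k|+(4k+2)f$ steps of the resulting network lie in blocks. Lemma~\ref{lm:block} therefore gives
\[
\liminf|n|^{-1}\log N(n)\geq\log\mu-\frac{C}{\sqrt k}.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
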